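\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prob}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spex}{\operatorname{spex}}

\begin{document}

\title{\bf The Brualdi--Hoffman--Tur\'an problem for arbitrary families: A transfer principle from the signless Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph with $m\ge1$ edges and spectral radius $\rho$ has an induced subgraph on at most $\lceil 2m/\rho\rceil$ vertices whose signless Laplacian spectral radius is at least $2\rho$. For every forbidden family, this bounds the Brualdi--Hoffman--Tur\'an problem, where the size is fixed, by the signless Laplacian Tur\'an problem, where the order is fixed. The bound is exact for the two principal kinds of extremal graphs. A regular graph that is extremal for the second problem is extremal for the first. If the complete split graph $K_k\vee(n-k)K_1$ is the unique extremal graph of the second problem for all $n\ge n_0\ge4k$, then the sharp split-graph bound holds in the first for all $m\ge n_0(n_0+2k-2)/4$, with the expected equality case. The proofs use no stability theorem and no information about the forbidden graphs. As applications, we obtain sharp bounds with explicit thresholds for disjoint triangles, intersecting odd cycles and friendship graphs.
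\end{abstract}

\section{Introduction}

We consider finite simple graphs. The order and size of $G$ are denoted by $|G|$ and $e(G)$. Let $\rho(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$, and let $q(G)$, the \emph{$Q$-index}, be the largest eigenvalue of the signless Laplacian $D(G)+A(G)$. The \emph{complete split graph} is $S_{n,k}=K_k\vee(n-k)K_1$. The letter $\F$ always stands for a finite or infinite family of graphs, none of which has an isolated vertex. Thus an $\F$-free graph remains $\F$-free when isolated vertices are added.

The Brualdi--Hoffman--Tur\'an problem, named after \cite{BH}, asks how large $\rho(G)$ can be when $G$ is $\F$-free and has $m$ edges. Nosal \cite{Nosal} proved $\rho(G)^2\le m$ for triangle-free graphs, and Nikiforov \cite{Nik} proved $\rho(G)^2\le(1-1/r)2m$ for $K_{r+1}$-free graphs. Li, Liu, and Zhang extended the latter bound asymptotically to every forbidden graph of chromatic number $r+1\ge3$ \cite{LLZ1}, and exactly to color-critical graphs when $r\ge3$ and $m$ is large \cite{LLZ2}. For many $3$-chromatic graphs the sharp bound for large $m$ is
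\begin{equation}\label{eq:g}
g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}2,
\end{equation}
the spectral radius of a complete split graph with $m$ edges. This was shown for cycles by Li, Zhai, and Shu \cite{LZS}, for fans and friendship graphs by Li, Zhao, and Zou \cite{LZZ}, and for disjoint triangles by Das and Yamini \cite{DY}. Fang, Zhai, and Zhang \cite{FZZ} proved it for the odd wheels $W_{2k+1}$ with $k\ge3$. They also found that $W_5$-free graphs of large size obey a different sharp bound, $\rho(G)^2-\rho(G)\le m$, which is attained by regular graphs. Each of these exact results requires a structural analysis adapted to the forbidden graphs.

A second line of research, proposed by de Freitas, Nikiforov, and Patuzzi \cite{FNP}, maximizes $q(G)$ over $\F$-free graphs with $n$ vertices. Its extremal graphs are often the same ones. Tur\'an graphs occur for cliques and color-critical graphs of chromatic number at least four \cite{HJZ,ZLL}. Complete split graphs occur for odd cycles of length at least five \cite{FNP,Yuan}, friendship graphs \cite{ZHG}, intersecting odd cycles \cite{CLZ} and disjoint triangles \cite{Zeng}. The inequality $q(G)\ge2\rho(G)$ turns such results into bounds for $\rho(G)$ in terms of the order. It gives no sharp bound in terms of the size, since a graph with $m$ edges may have far more than $\sqrt m$ vertices. To our knowledge, no general implication between the two problems has been found.

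We show that there is one. It rests on the following property of all graphs.

\begin{theorem}\label{thm1}
Every graph $G$ with $m\ge1$ edges has an induced subgraph $H$ such that
\[
|H|\le\Big\lceil\frac{2m}{\rho(G)}\Big\rceil\quad\text{and}\quad q(H)\ge2\rho(G).
\]
\end{theorem}

Let $\ex(n,\F)$, $\spex(n,\F)$ and $\ex_q(n,\F)$ be the maxima of $e(G)$, $\rho(G)$ and $q(G)$ over $n$-vertex $\F$-free graphs. Let $\ex_\rho(m,\F)$ be the maximum of $\rho(G)$ over $\F$-free graphs with at most $m$ edges. Theorem \ref{thm1} places the fixed-size problem between the two fixed-order spectral problems.

\begin{corollary}\label{cor1}
For every $\F$ and every $n$ with $m:=\ex(n,\F)\ge1$,
\begin{equation}\label{eq:chain}
\frac{2m}{n}\le\spex(n,\F)\le\ex_\rho(m,\F)\le\frac12\ex_q(n,\F).
\end{equation}
If a regular graph attains $\ex_q(n,\F)$, then it has $m$ edges and attains $\ex_\rho(m,\F)$. If all graphs attaining $\ex_q(n,\F)$ are regular, then they are, up to isolated vertices, exactly the graphs attaining $\ex_\rho(m,\F)$.
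\end{corollary}

Complete split graphs are far from regular, and for them the rounding in Theorem \ref{thm1} is too costly. Our second main result removes this loss.

\begin{theorem}\label{thm2}
Let $k\ge2$ and $n_0\ge4k$ be integers. Suppose that, for every $n\ge n_0$, the graph $S_{n,k}$ is the unique $n$-vertex $\F$-free graph of maximum $Q$-index. Then every $\F$-free graph $G$ with $m\ge n_0(n_0+2k-2)/4$ edges satisfies
\[
\rho(G)\le g_k(m).
\]
If $G$ has no isolated vertices, then equality holds if and only if $G\cong S_{n,k}$ for some $n$.
\end{theorem}

Linear bounds on the $Q$-index transfer as well.

\begin{theorem}\label{thm3}
Let $c\ge0$ be real and let $n_0$ be a positive integer. Suppose that $\ex_q(n,\F)\le2\gamma n+2c$ for every $n\ge n_0$, and let $G$ be an $\F$-free graph with $m$ edges.

(i) If $\gamma=1/2$ and $m\ge n_0(n_0+2c)/4$, then $\rho(G)^2-c\rho(G)\le m$.

(ii) If $\gamma\ge2/3$ and $m\ge n_0(\gamma n_0+c+1)/2$, then $\rho(G)^2-c\rho(G)<2\gamma m+1$.
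\end{theorem}

Known theorems on the $Q$-index now give the following results.

\begin{corollary}\label{cor2}
In each of the following cases, every $F$-free graph $G$ with $m$ edges and no isolated vertices satisfies $\rho(G)\le g_k(m)$, with equality if and only if $G\cong S_{n,k}$ for some $n$.

(i) $F=\ell K_3$ with $\ell\ge2$, $k=2\ell-1$, and $m\ge224\ell^2$.

(ii) $F$ consists of $j\ge2$ cycles of lengths $2a_1+1,\ldots,2a_j+1$ that share one vertex and are otherwise disjoint, $k=a_1+\cdots+a_j$, and $m\ge16k^4$.

(iii) $F=K_1\vee kK_2$ with $k\ge2$, and $m\ge\frac94k^4$.
\end{corollary}

In case (i), the bound was proved in \cite{DY} for sufficiently large $m$, and the order $\ell^2$ of our threshold is best possible. We know of no earlier treatment of case (ii) in this generality. In case (iii), the threshold in \cite{LZZ} exceeds $\frac94k^6$.

The proof of Theorem \ref{thm1} selects vertices at random, with probabilities determined by the Perron vector, and reduces everything to an inequality in two real variables. The idea of weighting vertices by a function of the Perron vector goes back to Nikiforov's use of the Motzkin--Straus theorem in \cite{Nik}, although our weights are different. The selection leaves at most one vertex of fractional weight. For Theorem \ref{thm2}, we deal with that vertex by a second-variation argument combined with Stanley's bound.

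\section{Preliminaries}

We begin with the results that we quote. Lemma \ref{lem:known} is needed only for Corollary \ref{cor2}.

\begin{lemma}[Stanley \cite{Stanley}]\label{lem:stanley}
Every graph $G$ satisfies $\rho(G)(\rho(G)+1)\le2e(G)$.
\end{lemma}

\begin{lemma}\label{lem:known}
Let $F$ and $k$ be as in Corollary \ref{cor2}. Then $S_{n,k}$ is the unique $n$-vertex $F$-free graph of maximum $Q$-index for all $n\ge n_0$, where

(i) $n_0=28\ell-17$ in case (i) (Zeng \cite{Zeng});

(ii) $n_0=8k^2-12k+9$ in case (ii) (Chen, Liu, and Zhang \cite{CLZ});

(iii) $n_0=3k^2-k-2$ in case (iii) (Zhao, Huang, and Guo \cite{ZHG}).
\end{lemma}

We next extend the $Q$-index to graphs of non-integral order. Let $H$ be a graph, $v\in V(H)$ and $\theta\in[0,1]$. Put $\omega_v=\theta$ and $\omega_u=1$ for $u\ne v$. Consider the symmetric matrix whose diagonal entry at $u$ is $\sum_{u'\in N_H(u)}\omega_{u'}$, whose entry at an edge $uu'$ is $\sqrt{\omega_u\omega_{u'}}$, and whose other entries are zero. Denote its largest eigenvalue by $q(H,v,\theta)$. This is a continuous nondecreasing function of $\theta$, with
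\begin{equation}\label{eq:ends}
q(H,v,1)=q(H)\quad\text{and}\quad q(H,v,0)=\max\{q(H-v),d_H(v)\}.
\end{equation}

For $\theta\in(0,1]$, we call $(H,v,\theta)$ a \emph{marked graph} of \emph{order} $|H|-1+\theta$. It is \emph{$\F$-free} if $H$ is. For real functions $f,g$ on $V(H)$, write
\[
\E(g)=\sum_{uu'\in E(H)}\omega_u\omega_{u'}(g_u+g_{u'})^2,\qquad
\langle f,g\rangle=\sum_{u}\omega_uf_ug_u,\qquad \|g\|^2=\langle g,g\rangle.
\]
Applying the Rayleigh principle to the vector $(\sqrt{\omega_u}\,g_u)$ gives
\begin{equation}\label{eq:rayleigh}
q(H,v,\theta)=\max_{g\ne0}\E(g)\big/\|g\|^2.
\end{equation}
By the Perron--Frobenius theorem there is a nonnegative maximizer, which is unique up to scaling when $H$ is connected. Every maximizer $y$ satisfies
\begin{equation}\label{eq:eigen}
\sum_{u'\in N_H(u)}\omega_{u'}(y_u+y_{u'})=q(H,v,\theta)\,y_u\qquad(u\in V(H)).
\end{equation}

Finally, we define the functions with which the $Q$-index will be compared. Set $n_1^*=1$, and $n_k^*=4k$ for $k\ge2$. For an integer $k\ge1$ and reals $c\ge k-1$ and $N\ge n_k^*$, let $\psi_{k,c}(N)$ be the larger root of
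\begin{equation}\label{eq:psi}
X^2-(N+2c)X+2k(k-1)=0.
\end{equation}
The left-hand side is nonpositive at $X=N$, so the root is real and $\psi_{k,c}(N)\ge N$. It is smooth and strictly increasing in both $N$ and $c$. Note that $\psi_{1,c}(N)=N+2c$.

\section{Sharpness of Theorems \ref{thm1}--\ref{thm3}}

The number of vertices in Theorem \ref{thm1} cannot be reduced, either for regular graphs or for very irregular ones.

\begin{proposition}\label{prop:order}
Let $G$ be a connected regular graph or a complete bipartite graph, with $m\ge1$ edges. Every subgraph $H$ of $G$ with $q(H)\ge2\rho(G)$ has at least $2m/\rho(G)$ vertices.
\end{proposition}

\begin{proof}
If $G$ is connected and regular, then $2m/\rho(G)=|G|$ and $q(G)=2\rho(G)$, while every proper subgraph has smaller $Q$-index. If $G$ is complete bipartite, then $2m/\rho(G)=2\rho(G)$, and $q(H)\le|H|$ because $H$ is bipartite.
\end{proof}

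\begin{proposition}\label{prop:split}
Let $k\ge2$ and $n>k$. Then $\rho(S_{n,k})=g_k(m)$, where $m=e(S_{n,k})$. If $n\ge4k$, then $q(S_{n,k})=\psi_{k,k-1}(n)$.
\end{proposition}

\begin{proof}
The clique and the independent set form an equitable partition. The quotient matrices of the adjacency matrix and of the signless Laplacian are
\[
\begin{pmatrix}k-1&n-k\\k&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}n+k-2&n-k\\k&k\end{pmatrix}.
\]
Their characteristic polynomials are $X^2-(k-1)X+\binom k2-m$ and $X^2-(n+2k-2)X+2k(k-1)$.
\end{proof}

The substitution $X=2\rho$, $n=2m/\rho$ turns the second of these polynomials into four times the first, evaluated at $\rho$. This is why Theorem \ref{thm2} can be exact.

\begin{proposition}\label{prop:linear}
Let $r\ge2$ and $c\ge0$ be integers, and put $\gamma=1-1/r$. There is a family $\F$ such that $\ex_q(n,\F)\le2\gamma n+2c$ for all $n$, and infinitely many $\F$-free graphs $G$ satisfy $\rho(G)^2-c\rho(G)=2\gamma e(G)$.
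\end{proposition}

\begin{proof}
Choose $\F$ so that a graph is $\F$-free exactly when its vertex set splits into $r$ parts, each inducing maximum degree at most $c$. Such a graph is the union of an $r$-partite graph, whose $Q$-index is at most $2\gamma n$ by \cite{HJZ}, and a graph of $Q$-index at most $2c$. The join $G$ of $r$ copies of a $c$-regular graph is $\F$-free and regular of degree $\gamma|G|+c$, which gives the equality.
\end{proof}

\section{Selecting vertices by the Perron vector}\label{sec:sample}

For $\xi>0$, define
\[
p(\xi)=\begin{cases}\xi^2(2-\xi^2),&\xi<1,\\1,&\xi\ge1,\end{cases}
\qquad
y(\xi)=\begin{cases}\xi\big/\sqrt{2-\xi^2},&\xi<1,\\\sqrt{2\xi^2-1},&\xi\ge1.\end{cases}
\]
A vertex with Perron coordinate $\xi$ will be selected with probability $p(\xi)$ and given the value $y(\xi)$. Both functions are continuous and positive, $p\le1$, and $y(\xi)<1$ exactly when $\xi<1$. Moreover,
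\begin{equation}\label{eq:py}
p(\xi)\big(1+y(\xi)^2\big)=2\xi^2.
\end{equation}

\begin{lemma}\label{lem:two}
For all $s,t>0$,
\begin{equation}\label{eq:two}
\big(p(s)+p(t)-1\big)\big(y(s)+y(t)\big)^2\ge8st-4.
\end{equation}
The inequality is strict when $s<1$ and $t<1$.
\end{lemma}

\begin{proof}
Let $\varphi(\xi)=\arctan y(\xi)$. Then $\sin\varphi(\xi)=\xi/\sqrt2$ for $\xi\le1$, and $\cos\varphi(\xi)=1/(\sqrt2\,\xi)$ for $\xi\ge1$. By \eqref{eq:py}, $p(\xi)=2\xi^2\cos^2\varphi(\xi)$. Put $w=st$ and $C=\cos(\varphi(s)+\varphi(t))$. The addition formula for the sine gives
\[
p(s)p(t)\big(y(s)+y(t)\big)^2=4w^2(1-C^2).
\]
Hence the left-hand side of \eqref{eq:two} minus the right-hand side equals
\begin{equation}\label{eq:diff}
4\big((1-w)^2-w^2C^2\big)-\big(1-p(s)\big)\big(1-p(t)\big)\big(y(s)+y(t)\big)^2.
\end{equation}
We may assume $s\ge t$. If $s\ge1$, the last term vanishes, and it suffices to show $w|C|\le|1-w|$.

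\medskip
\noindent\textbf{Case 1.} $s\ge t\ge1$.

Here $2wC=1-\sqrt{(2s^2-1)(2t^2-1)}$. Since $1\le(2s^2-1)(2t^2-1)\le(2w-1)^2$, we get $w|C|\le w-1$.

\medskip
\noindent\textbf{Case 2.} $s\ge1>t$.

We have $\varphi(s)=\pi/2-\varphi(1/s)$, so $C=\sin(\varphi(1/s)-\varphi(t))$. On $(0,1)$ we have $0<\varphi'(\xi)=1/\sqrt{2-\xi^2}\le1$. Therefore $w|C|\le st\,|1/s-t|=t\,|1-w|\le|1-w|$.

\medskip
\noindent\textbf{Case 3.} $1>s\ge t$.

Here $2C=\sqrt{(2-s^2)(2-t^2)}-w$ and $1\le(2-s^2)(2-t^2)\le(2-w)^2$, so $0\le C\le1-w$. Also $y(s)+y(t)\le2$ and
\[
\big(1-p(s)\big)\big(1-p(t)\big)=(1-s^2)^2(1-t^2)^2\le(1-w)^4.
\]
Thus \eqref{eq:diff} is at least $4(1-w)^2(1-w^2)-4(1-w)^4=8w(1-w)^3>0$.
\end{proof}

The coefficient $p(s)+p(t)-1$ is a lower bound for the probability of selecting both ends of an edge, however the two choices are correlated. This allows us to fix the total weight of the selected vertices.

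\begin{lemma}\label{lem:sample}
Let $G$ be connected, with $m\ge1$ edges and spectral radius $\rho$, and put $N=2m/\rho$. There exist a positive function $y$ on $V(G)$ and a finite set $\mathcal M$ of marked graphs of order $N$ with the following properties, where $K=\{u:y_u\ge1\}$ and $L=\{u:y_u<1\}$.

(i) For each $(H,v,\theta)\in\mathcal M$, the graph $H$ is an induced subgraph of $G$ containing $K$. Every vertex of $G$ lies in some such $H$.

(ii) If $q(H,v,\theta)\le2\rho$ for all members of $\mathcal M$, then $L$ is independent in $G$, every member has $q(H,v,\theta)=2\rho$, and the restriction of $y$ to each member is a maximizer in \eqref{eq:rayleigh}.

\noindent In particular, some member of $\mathcal M$ satisfies $q(H,v,\theta)\ge2\rho$.
\end{lemma}

\begin{proof}
Let $x$ be a positive eigenvector for $\rho$. The sum $\sum_up(\sigma x_u)$ is continuous in $\sigma>0$, tends to $0$ as $\sigma\to0$, and equals $|G|$ for large $\sigma$. Since $\rho\ge2m/|G|$, we have $N\le|G|$. We may therefore scale $x$ so that $\sum_up(x_u)=N$. Write $p_u=p(x_u)$ and $y_u=y(x_u)$.

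The vector $(p_u)$ lies in the polytope $\{\omega\in[0,1]^{V(G)}:\sum_u\omega_u=N\}$. An extreme point of this polytope has at most one coordinate in $(0,1)$, since two such coordinates could be perturbed in opposite directions. It therefore defines a marked graph of order $N$ on its support. (If $N$ is an integer, we mark any vertex of the support and take $\theta=1$.)

Express $(p_u)$ as a convex combination of extreme points with positive coefficients. Equivalently, let $\omega$ be a random extreme point with $\mathbb E\,\omega_u=p_u$ for all $u$. Let $\mathcal M$ consist of the marked graphs that occur. Property (i) holds because $p_u=1$ on $K$ and $p_u>0$ everywhere.

Now consider
\[
Z=\sum_{uu'\in E(G)}\omega_u\omega_{u'}(y_u+y_{u'})^2-2\rho\sum_u\omega_uy_u^2.
\]
We have $\omega_u\omega_{u'}\ge\omega_u+\omega_{u'}-1$. Using Lemma \ref{lem:two}, \eqref{eq:py}, and the identity $2\sum_{uu'\in E(G)}x_ux_{u'}=\rho\sum_ux_u^2$, we obtain
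\begin{align*}
\mathbb E\,Z&\ge\sum_{uu'\in E(G)}(p_u+p_{u'}-1)(y_u+y_{u'})^2-2\rho\sum_up_uy_u^2\\
&\ge\sum_{uu'\in E(G)}(8x_ux_{u'}-4)-2\rho\sum_u(2x_u^2-p_u)\\
&=2\rho N-4m=0.
\end{align*}
Under the assumption of (ii), \eqref{eq:rayleigh} gives $Z\le0$ for every outcome. Hence $Z=0$ for every outcome, so $y$ attains the value $2\rho$ in \eqref{eq:rayleigh} on each member of $\mathcal M$. Also, equality holds in \eqref{eq:two} on every edge of $G$. By the strictness in Lemma \ref{lem:two}, no edge lies inside $L$.
\end{proof}

\begin{lemma}\label{lem:pad}
Let $G$ be an $\F$-free graph with at least one edge, and let $G_0$ be a component with $\rho(G_0)=\rho(G)$. For every real $N\ge2e(G_0)/\rho(G)$, there is an $\F$-free marked graph $(H,v,\theta)$ of order $N$ with $q(H,v,\theta)\ge2\rho(G)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sample} to $G_0$. Then increase the order to $N$ by raising $\theta$. If the weight reaches $1$ first, add isolated vertices and mark one of them. Neither operation decreases $q(H,v,\theta)$.
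\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lem:sample} to a component $G_0$ with $\rho(G_0)=\rho(G)$. We obtain an induced subgraph $H$ with $|H|=\lceil2e(G_0)/\rho(G)\rceil\le\lceil2m/\rho(G)\rceil$ and $q(H)\ge q(H,v,\theta)\ge2\rho(G)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
The first inequality in \eqref{eq:chain} holds because the spectral radius is at least the average degree. The second holds because an $n$-vertex $\F$-free graph has at most $m$ edges. Let $G$ attain $\ex_\rho(m,\F)$. Then $\rho(G)\ge2m/n$, so $\lceil2e(G)/\rho(G)\rceil\le n$. Take the subgraph given by Theorem \ref{thm1} and add isolated vertices to obtain an $n$-vertex $\F$-free graph $H$ with $q(H)\ge2\rho(G)$. This proves the third inequality.

If a regular graph $R$ attains $\ex_q(n,\F)$, then $\frac12\ex_q(n,\F)=\rho(R)=2e(R)/n\le2m/n$. Hence $e(R)=m$, and equality holds throughout \eqref{eq:chain}. In this case the graph $H$ above also attains $\ex_q(n,\F)$. If all such graphs are regular, then $e(H)=m$, so $H$ contains every edge of $G$.
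\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

The main step is to show that the bound $\psi_{k,c}$ passes from two consecutive integers to all orders between them.

\begin{lemma}\label{lem:interp}
Let $k\ge1$ and $n\ge n_k^*$ be integers, and let $c\ge k-1$. Let $H$ be a graph on $n+1$ vertices with a vertex $v$ such that $q(H-v)\le\psi_{k,c}(n)$ and $q(H)\le\psi_{k,c}(n+1)$. Then
\[
q(H,v,\theta)\le\psi_{k,c}(n+\theta)\qquad(0<\theta<1).
\]
If $k\ge2$ and equality holds for some $\theta\in(0,1)$, then $H\cong S_{n+1,k}$ and $v$ lies outside the clique $K_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:ends} and $d_H(v)\le n\le\psi_{k,c}(n)$, the inequality holds at $\theta=0$ and at $\theta=1$. Let $c'\ge c$ be the least real number such that $q(H,v,\theta)\le\psi_{k,c'}(n+\theta)$ on $[0,1]$. If $c'>c$, then equality holds at some point of $(0,1)$. It therefore suffices to assume that
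\[
q(H,v,\theta)=\psi_{k,c'}(n+\theta)\quad\text{for some }\theta\in(0,1),
\]
and to deduce that $c'=k-1$ and that, for $k\ge2$, the pair $(H,v)$ is as described.

Fix this $\theta$, and write $N=n+\theta$, $\psi=\psi_{k,c'}$ and $q=\psi(N)\ge N$. Define
\[
\mu=\frac{2k(k-1)}q,\qquad\kappa=\frac q{q-\mu},\qquad\eps=\kappa-1\ge0,\qquad\eta=q-N\ge0.
\]
Equation \eqref{eq:psi} reads $N=q-2c'+2k(k-1)/q$. From this relation and its first two derivatives, we get
\begin{equation}\label{eq:der}
\eta=2c'-\mu,\qquad\psi'(N)=\kappa,\qquad\tfrac12\psi''(N)=-\eps\kappa^2/q.
\end{equation}

Let $y\ge0$ be a maximizer in \eqref{eq:rayleigh} with $\|y\|=1$. Put $A=N_H(v)$ and $B=V(H)\setminus A$, so that $v\in B$. Write
\[
a=|A|,\quad b=N-a>0,\quad z=y_v,\quad s=\sum_{u\in A}y_u,\quad t=\sum_{u\in A}y_u^2,
\]
\[
M=2\sum_{uu'\in E(H[A])}y_uy_{u'},\qquad\Phi=\sum_{uu'\in E(H[B])}(y_u+y_{u'})^2.
\]
No edge inside $A$ or inside $B$ contains $v$, so all these edges have weight $1$. Equation \eqref{eq:eigen} at $v$ gives
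\begin{equation}\label{eq:atv}
s+az=qz.
\end{equation}

\begin{claim}\label{cl:1}
We have $t+sz=\kappa$, $z>0$, and
\begin{equation}\label{eq:budget}
4z^2e(H[A])+\Phi\le2k(k-1)z^2.
\end{equation}
\end{claim}

\begin{proof}
For small $|\delta|$, we have $q(H,v,\theta+\delta)\le\psi(N+\delta)$. By \eqref{eq:rayleigh}, every function $g$ therefore satisfies
\[
\E(g)+\delta\sum_{u\in A}(g_u+g_v)^2-\psi(N+\delta)\big(\|g\|^2+\delta g_v^2\big)\le0,
\]
where $\E$ and $\|\cdot\|$ refer to the weight $\theta$. For bounded $g$, expanding by \eqref{eq:der} gives
\begin{multline}\label{eq:expand}
\Big[\E(g)-q\|g\|^2\Big]+\delta\Big[\sum_{u\in A}(g_u+g_v)^2-qg_v^2-\kappa\|g\|^2\Big]\\
+\delta^2\Big[\frac{\eps\kappa^2}q\|g\|^2-\kappa g_v^2\Big]+O(|\delta|^3)\le0.
\end{multline}
Take $g=y$. The first bracket vanishes and $\delta$ may have either sign, so the second bracket vanishes too. By \eqref{eq:atv}, this says $t+sz=\kappa$. If $z=0$, then $s=t=0$, which is impossible. Hence $z>0$.

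Define $w_u=z$ for $u\in A$ and $w_u=-y_u$ for $u\in B$. Since $1-t=sz-\eps$, we have
\[
\langle y,w\rangle=sz-(1-t)=\eps\quad\text{and}\quad\|w\|^2=az^2+1-t=qz^2-\eps.
\]
Now take $g=y+\delta\beta w$ in \eqref{eq:expand}, where $\beta=\kappa/q=1/(q-\mu)$. As $y$ is an eigenvector, the first bracket equals $\delta^2\beta^2(\E(w)-q\|w\|^2)$. By \eqref{eq:atv}, the second bracket equals
\[
2\delta\beta\Big(\sum_{u\in A}(y_u+z)(z+w_v)-qzw_v-\kappa\eps\Big)+O(\delta^2)=2\delta\beta(qz^2-\kappa\eps)+O(\delta^2).
\]
The third bracket equals $-\beta(qz^2-\kappa\eps)+O(|\delta|)$. The coefficient of $\delta^2$ in \eqref{eq:expand} is thus
\[
\beta^2\big(\E(w)-q^2z^2+q\eps\big)+\beta(qz^2-\kappa\eps)=\beta^2\big(\E(w)-\mu qz^2\big),
\]
and it must be nonpositive. Hence $\E(w)\le2k(k-1)z^2$. Keeping only the edges inside $A$ and inside $B$ gives \eqref{eq:budget}.
\end{proof}

\begin{claim}\label{cl:2}
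We have $\kappa\eta\le2M+\Phi$. If equality holds and $y$ is positive on $A$, then every vertex of $A$ is adjacent to every vertex of $B$.
\end{claim}

\begin{proof}
Put $s'=\sum_{u\in B}\omega_uy_u$, so that $s'^2\le b(1-t)$ by the Cauchy--Schwarz inequality. The edges inside $A$ contribute
\[
2M+\sum_{uu'\in E(H[A])}(y_u-y_{u'})^2\le2M+at-s^2
\]
to $\E(y)=q$. The edges between $A$ and $B$ contribute at most $bt+a(1-t)+2ss'$. If $y$ is positive on $A$, this last bound is attained only when all these edges are present. Adding $\Phi$ and subtracting $N=a+b$, we obtain
\[
\eta\le2M+\Phi-s^2-b(1-t)+2ss'\le2M+\Phi-(s-s')^2.
\]
Since $b+\eta=q-a$ and $1-t+\eps=sz$, the Cauchy--Schwarz inequality and \eqref{eq:atv} give
\[
s'+\sqrt{\eta\eps}\le\sqrt{b(1-t)}+\sqrt{\eta\eps}\le\sqrt{(b+\eta)(1-t+\eps)}=\sqrt{(q-a)sz}=s.
\]
Thus $(s-s')^2\ge\eta\eps$, and the claim follows.
\end{proof}

If $k=1$, then \eqref{eq:budget} gives $M=\Phi=0$. Hence $2c'=\eta\le0$ by Claim \ref{cl:2}, as required.

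From now on let $k\ge2$, so that $q\ge4k$. By \eqref{eq:der} and $c'\ge k-1$,
\begin{equation}\label{eq:T}
\frac\eta2\ge T:=(k-1)\Big(1-\frac kq\Big)\ge\frac34(k-1),
\end{equation}
and $\eta/2=T$ only if $c'=k-1$. Note that $s=(q-a)z>0$, so $t>0$. Define
\[
j=1+\frac Mt\quad\text{and}\quad\zeta=\frac{sz}\kappa,
\]
so that $t=\kappa(1-\zeta)$ and $z^2=\kappa\zeta/(q-a)$. Since $0\le j-1\le\rho(H[A])$, Lemma \ref{lem:stanley} and \eqref{eq:budget} give
\begin{equation}\label{eq:j}
j(j-1)\le2e(H[A])\le k(k-1).
\end{equation}
In particular, $1\le j\le k$. Also $jt=t+M\le s^2\le at$, and therefore
\begin{equation}\label{eq:zeta}
1>\zeta=\frac{s^2}{(q-a)t+s^2}\ge\frac j{q-a+j}\ge\frac jq.
\end{equation}

\begin{claim}\label{cl:3}
We have $j=k$, $\zeta=k/q$ and $c'=k-1$, and equality holds in Claim \ref{cl:2}.
\end{claim}

\begin{proof}
By \eqref{eq:budget} and \eqref{eq:j}, $\Phi\le2z^2(k-j)(k+j-1)$. If $\Phi>0$, then $B$ contains an edge that avoids $v$. In that case $b>2$, and $q-a=\eta+b>3k/2$ by \eqref{eq:T}. So whether or not $\Phi$ is positive,
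\[
\frac\Phi{2\kappa}\le\frac{2\zeta(k-j)(k+j-1)}{3k}.
\]
Together with \eqref{eq:T} and Claim \ref{cl:2}, this yields
\begin{equation}\label{eq:final}
T\le\frac\eta2\le\frac{2M+\Phi}{2\kappa}\le\Lambda(\zeta):=(j-1)(1-\zeta)+\frac{2\zeta(k-j)(k+j-1)}{3k}.
\end{equation}
The function $\Lambda$ is affine. At the two ends of the interval in \eqref{eq:zeta}, we have $\Lambda(1)\le\frac23(k-1)<T$ and
\[
\Lambda\Big(\frac jq\Big)=T-(k-j)\Big[1-\frac{k+j-1}q\Big(1+\frac{2j}{3k}\Big)\Big]\le T-\frac{k-j}6,
\]
where we used $j\le k$ and $q\ge4k$. Hence \eqref{eq:final} is possible only if $\zeta=j/q$ and $j=k$, and then all its inequalities are equalities.
\end{proof}

By Claim \ref{cl:3}, equality holds in \eqref{eq:j} and in the last two inequalities of \eqref{eq:zeta}. Thus $a=k$, $H[A]\cong K_k$ and $s^2=at$, so $y$ is a positive constant on $A$. By Claim \ref{cl:2}, $A$ is completely joined to $B$, and then \eqref{eq:eigen} shows that $y$ is positive on $B$. Finally, \eqref{eq:budget} gives $\Phi=0$, so $B$ is independent. This proves the lemma.
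\end{proof}

The next proposition contains the inequalities of both Theorem \ref{thm2} and Theorem \ref{thm3}(i).

\begin{proposition}\label{prop:general}
Let $k\ge1$ and $n_0\ge n_k^*$ be integers, and let $c\ge k-1$. Suppose that $\ex_q(n,\F)\le\psi_{k,c}(n)$ for all $n\ge n_0$. If $G$ is $\F$-free with $m\ge n_0(n_0+2c)/4$ edges, then $\rho(G)$ is at most the larger root $\lambda$ of
\[
X^2-cX+\binom k2=m.
\]
\end{proposition}

\begin{proof}
By the hypothesis and Lemma \ref{lem:interp}, every $\F$-free marked graph of order $N'\ge n_0$ satisfies
\begin{equation}\label{eq:marked}
q(H,v,\theta)\le\psi_{k,c}(N').
\end{equation}
Since $m>2\binom k2$, the root $\lambda$ is real and $\lambda^2>\binom k2$. Put $N=2m/\lambda$. The number $\xi=2m/n_0$ is at least $n_0/2+c$, so $\xi^2-c\xi\ge m$. Hence $\xi\ge\lambda$ and $N\ge n_0$, and both inequalities are strict when $k\ge2$. Direct substitution shows that $2\lambda$ is a root of \eqref{eq:psi}. It is the larger root, since the product of the roots is $4\binom k2<(2\lambda)^2$. Thus
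\begin{equation}\label{eq:match}
\psi_{k,c}(N)=2\lambda.
\end{equation}
If $\rho(G)>\lambda$, then $N\ge2m/\rho(G)$. Lemma \ref{lem:pad} then gives an $\F$-free marked graph of order $N$ with $q(H,v,\theta)>2\lambda$, contrary to \eqref{eq:marked} and \eqref{eq:match}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
By Proposition \ref{prop:split}, we may apply Proposition \ref{prop:general} with $c=k-1$. Here $\lambda=g_k(m)$, so the inequality follows, and $S_{n,k}$ attains equality.

Conversely, suppose that $G$ has no isolated vertices and $\rho(G)=\lambda$. We keep the notation of the preceding proof, in which $N=2m/\lambda>n_0$. If $G$ were disconnected, Lemma \ref{lem:pad} would apply to some order $N'\in[n_0,N)$. It would give $q(H,v,\theta)\ge2\lambda>\psi_{k,c}(N')$, contrary to \eqref{eq:marked}. So $G$ is connected.

Take $y$, $K$, $L$ and $\mathcal M$ from Lemma \ref{lem:sample}. By \eqref{eq:marked} and \eqref{eq:match}, the assumption of Lemma \ref{lem:sample}(ii) holds. Thus $L$ is independent, and every $(H,v,\theta)\in\mathcal M$ attains equality in \eqref{eq:marked}, with maximizer $y$. It follows that $H\cong S_{\lceil N\rceil,k}$. For $\theta=1$ this is the uniqueness in the hypothesis. For $\theta<1$ it follows from Lemma \ref{lem:interp}, which also places $v$ outside the clique.

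The maximizer is unique up to scaling, so $y$ has a constant value $y_1$ on the clique of $H$. By \eqref{eq:eigen}, it has the value $ky_1/(2\lambda-k)$ on all other vertices of $H$. This value is less than $y_1$, since $2\lambda\ge N>4k$.

If $L=\varnothing$, then $G=H$ and we are done. Otherwise, consider any member of $\mathcal M$ that meets $L$. Its vertices outside the clique have the smaller value of $y$, so they lie in $L$. Its clique lies in $K$, because $k\ge2$, $y$ is constant on the clique, and $L$ is independent. Since $K\subseteq V(H)$, the clique is exactly $K$. These members cover $L$, so every vertex of $L$ is adjacent to all of $K$. Hence $G\cong S_{|G|,k}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Part (i) is Proposition \ref{prop:general} with $k=1$.

For (ii), let $\lambda$ be the positive root of $X^2-cX=2\gamma m+1$, and put $N=2m/\lambda$. Then
\begin{equation}\label{eq:lam}
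\lambda=\gamma N+c+1/\lambda.
\end{equation}
The number $\xi=2m/n_0$ is at least $\gamma n_0+c+1$, so $\xi^2-c\xi\ge2\gamma m+1$. Hence $\xi\ge\lambda$ and $N\ge n_0$.

Suppose that $\rho(G)\ge\lambda$. Lemma \ref{lem:pad} gives an $\F$-free marked graph of order $N$ with $q:=q(H,v,\theta)\ge2\lambda$. By \eqref{eq:lam} and the hypothesis, $\theta\ne1$. Thus $N=n+\theta$ for an integer $n\ge n_0$. Let $y\ge0$ be a maximizer with $\|y\|=1$, and put $z=y_v$. The form $\E$ is the convex combination, with coefficients $1-\theta$ and $\theta$, of the signless Laplacian forms of $H-v$ and $H$. Therefore
\begin{align*}
q&\le(1-\theta)(2\gamma n+2c)(1-\theta z^2)+\theta\big(2\gamma(n+1)+2c\big)\big(1+(1-\theta)z^2\big)\\
&=2\gamma N+2c+2\gamma\theta(1-\theta)z^2.
\end{align*}
With \eqref{eq:lam}, this gives $z^2\ge4/(\gamma\lambda)$. On the other hand, \eqref{eq:eigen} and the Cauchy--Schwarz inequality give $(q-d_H(v))z\le\sqrt{d_H(v)}$. Since $d_H(v)\le N<\lambda/\gamma<2\lambda$, we obtain
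\[
z^2<\frac{\lambda/\gamma}{(2\lambda-\lambda/\gamma)^2}=\frac1{\gamma\lambda}\Big(\frac\gamma{2\gamma-1}\Big)^2\le\frac4{\gamma\lambda},
\]
where the last step uses $\gamma\ge2/3$. This contradiction shows that $\rho(G)<\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
Each $n_0$ in Lemma \ref{lem:known} is at least $4k$. In the three cases, $n_0(n_0+2k-2)/4$ equals
\[
\tfrac14(28\ell-17)(32\ell-21),\quad\tfrac14(8k^2-12k+9)(8k^2-10k+7),\quad\tfrac14(3k^2-k-2)(3k^2+k-4).
\]
These are at most $224\ell^2$, $16k^4$ and $\frac94k^4$, respectively, so Theorem \ref{thm2} applies.
\end{proof}

The threshold in case (i) must have order $\ell^2$. Indeed, $K_{3\ell-1}$ is $\ell K_3$-free, and with $k=2\ell-1$ it satisfies $\rho^2-(k-1)\rho+\binom k2=m+\binom\ell2$, so $\rho>g_k(m)$.

\section{Concluding remarks}

Theorem \ref{thm1} also transfers asymptotic results. Zheng, Li, and Su \cite{ZLS} proved that $\ex_q(n,F)=(2-2/r+o(1))n$ whenever $\chi(F)=r+1\ge3$. Taking $n=\lceil2m/\rho(G)\rceil$ gives $\rho(G)^2\le(1-1/r+o(1))2m$ for $F$-free graphs, which is the edge-spectral Erd\H os--Stone--Simonovits theorem of \cite{LLZ1}.

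The graph $H$ in Theorem \ref{thm1} is a subgraph of $G$, so the theorem applies to supersaturation too. Any lower bound on the number of copies of $F$ in graphs with at most $\lceil2m/\rho\rceil$ vertices and $Q$-index at least $2\rho$ holds for all graphs with $m$ edges and spectral radius $\rho$. We do not claim that this gives the sharp counts asked for in \cite[Problem 1]{FZZ}.

The transfer goes in one direction, and it need not be exact when the $Q$-extremal graph is neither regular nor a complete split graph. Odd wheels show how small the loss can be. For $k\ge3$ and large $n$, Wang and Ma \cite{WM} proved that the $Q$-extremal $W_{2k+1}$-free graph is $S_{n,k}^+=K_k\vee(K_2\cup(n-k-2)K_1)$. By \eqref{eq:eigen}, its unit Perron vector is $O_k(1/n)$ at both ends of the extra edge, so $q(S_{n,k}^+)\le q(S_{n,k})+O_k(n^{-2})$. Proposition \ref{prop:general}, with $n_0=\lceil\sqrt m\,\rceil$ and $c=k-1+O_k(1/m)$, then gives
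\[
\rho(G)\le g_k(m)+O_k(1/m)
\]
for $W_{2k+1}$-free graphs. One more edge changes $g_k(m)$ by about $1/(2\sqrt m)$, so this is the bound of \cite{FZZ} up to a vanishing fraction of an edge. Our argument does not remove the error term. This suggests the following problem.

\begin{prob}
Let $F$ be a fixed graph and let $k\ge2$. Suppose that $S_{n,k}^+$ is the unique $n$-vertex $F$-free graph of maximum $Q$-index for all large $n$. Must every $F$-free graph $G$ of sufficiently large size $m$ satisfy $\rho(G)\le g_k(m)$?
\end{prob}

\end{document}
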